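\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{\bf A short proof of the coverage accuracy of empirical best linear prediction intervals for small areas when a pivot exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Chen, Hirose and Lahiri (2024) concerns an area-level model with $m$ areas and a general linking distribution. It states that the single parametric bootstrap prediction interval for a small area mean has coverage error $O(m^{-3/2})$ if the standardized error of the best linear predictor is a pivot. We give a short, self-contained proof. We first observe that the pivot exists only when the random effects are normal. We then generate the true model and the bootstrap model from one normal vector and bound the difference between two distribution functions directly, without deriving a higher-order expansion of either. The proof covers the Prasad--Rao, Fay--Herriot and residual maximum likelihood estimators of the model variance, and every positive, even, translation invariant estimator that obeys four moment bounds. An example shows that some condition on this estimator, left implicit in the original statement, is necessary.
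\end{abstract}

\section{Introduction}\label{sec:1}

Users of small area statistics need intervals that are short and that cover at close to the nominal rate. The parametric bootstrap supplies such intervals by a simple algorithm, but the justification of their accuracy has rested on long calculations. In this paper, we show that these calculations can be avoided.

We work with the extension of the model of \citet{fay} studied by \citet{chl}.

\medskip
\noindent\textbf{The area-level model.} Independently for $i=1,\ldots,m$,

Level 1 (Sampling model): $y_i\mid\theta_i\sim\mathcal N(\theta_i,D_i)$;

Level 2 (Linking model): $\theta_i\sim\mathcal G(\bm x_i'\bm\beta,A,\bm\phi)$.
\medskip

\noindent The sampling variances $D_i$ and the covariates $\bm x_i$ are known. The distribution $\mathcal G$ has mean $\bm x_i'\bm\beta$ and variance $A$, and the unknown parameters range over $\bm\beta\in\mathbb R^p$, $A\in(0,\infty)$ and $\bm\phi\in\Theta_{\bm\phi}$. In mixed model form,
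\begin{equation}\label{model}
y_i=\theta_i+e_i=\bm x_i'\bm\beta+u_i+e_i,\qquad i=1,\ldots,m,
\end{equation}
where the $u_i\sim\mathcal G(0,A,\bm\phi)$ and the $e_i\sim\mathcal N(0,D_i)$ are all independent.

With $B_i=D_i/(A+D_i)$, the best linear predictor of $\theta_i$ is $\tilde\theta_i=(1-B_i)y_i+B_i\bm x_i'\bm\beta$. Its error has variance $g_{1i}=AD_i/(A+D_i)$. Replacing $A$ by an estimator $\hat A$, and $\bm\beta$ by the corresponding weighted least squares estimator $\hat{\bm\beta}$, gives the empirical best linear unbiased predictor (EBLUP) $\hat\theta_i$ and the estimate $\hat g_{1i}$. The two standardized errors are
\[
H_i(\bm\beta,A)=\frac{\theta_i-\tilde\theta_i}{\sqrt{g_{1i}}},\qquad
\hat H_i=H_i(\hat{\bm\beta},\hat A)=\frac{\theta_i-\hat\theta_i}{\sqrt{\hat g_{1i}}}.
\]
The first is a \emph{pivot} if it has the same distribution at all parameter values.

For normal random effects, the interval of \citet{cox} treats $\hat H_i$ as standard normal and has coverage error $O(m^{-1})$. The bootstrap can reduce errors of this kind, as shown by \citet{beran} for general prediction problems and by \citet{hm} for synthetic small area intervals. \citet{cll} bootstrapped $\hat H_i$ and obtained the order $O(m^{-3/2})$ in normal linear mixed models, and \citet{ssl} treated the multivariate Fay--Herriot model. Theorem~1 of \citet{chl} asserts the same order under \eqref{model} whenever $H_i(\bm\beta,A)$ is a pivot. Its proof is in an online supplement that we have not seen, so we compare our argument with that of \citet{cll}, in the form set out by \citet{ssl}.

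That argument writes the distribution function of $\hat H_i$ as $\E\Phi(t+R)$, where $\Phi$ is the standard normal distribution function and $R$ is a small random perturbation. It then expands this expectation to order $m^{-1}$, with a coefficient that must be smooth in the parameters, and repeats the expansion for the bootstrap. This requires the first two moments of $R$ and a bound on its eighth moment. \citet{ssl} omit the underlying matrix calculations, whose length they put at several hundred pages, citing \citet[p.~1240]{cll}.

Our proof keeps the identity $\E\Phi(t+R)$ and replaces what follows it. A short argument shows that a pivot forces normality, so the identity is available in every case covered by the theorem. We then construct $R$ at two values of the variance from the same normal vector, and subtract before approximating. A linear approximation of $\Phi$ and H\"older's inequality now suffice. We need neither the $m^{-1}$ coefficient, nor an expansion of the weighted least squares estimator, nor moments of $\hat A$ beyond the fourth. Two standard devices are borrowed: common random numbers, familiar from simulation \citep[e.g.,][]{gy}, and the sign change argument of \citet{kh}. No earlier result on coverage is used.

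Section~\ref{sec:2} lists the notation and conditions. Section~\ref{sec:3} describes the interval and states the theorem. Section~\ref{sec:4} treats the estimator of $A$, and Section~\ref{sec:5} concludes. All proofs are in the Appendices.

\section{Notation and regularity conditions}\label{sec:2}

Throughout, $A$ is the true variance, $a$ and $s$ are other positive values, and $i$ is the area of interest. We write:
\begin{description}
\item $\bm Y=(y_1,\ldots,y_m)'$, $\bm X=(\bm x_1,\ldots,\bm x_m)'$ and $\bm\Sigma_a=\diag(a+D_1,\ldots,a+D_m)$;
\item $\tilde{\bm\beta}(s)=(\bm X'\bm\Sigma_s^{-1}\bm X)^{-1}\bm X'\bm\Sigma_s^{-1}\bm Y$, so that $\hat{\bm\beta}=\tilde{\bm\beta}(\hat A)$;
\item $B(a)=D_i/(a+D_i)$ and $\sigma(a)=\{aD_i/(a+D_i)\}^{1/2}$;
\item $\varphi$ for the standard normal density, $|\cdot|$ for the Euclidean norm, and $\|V\|_k=(\E|V|^k)^{1/k}$;
\item $\kappa=A/4$, $J=[A-\kappa,A+\kappa]$ and $\varepsilon_a=|a-A|+m^{-1/2}$;
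\item $\bm Y_a=\bm\Sigma_a^{1/2}\bm Z$, where one vector $\bm Z\sim\mathcal N(\bm 0,\bm I_m)$ is used for all $a$;
\item $\delta_a$ for the estimation error $\hat A(\bm Y_a)-a$, clipped to the interval $[-\kappa,\kappa]$.
\end{description}
Bounds are asserted for large $m$. The constant $C$ may change from line to line. Neither $C$ nor the constants in $O(\cdot)$ depend on $m$, $i$ or $a\in J$.

We use the first three conditions of \citet{chl}:
\begin{itemize}
\item[R1:] $\bm X$ has rank $p$, and $p$ is bounded;
\item[R2:] $0<\inf_jD_j\le\sup_jD_j<\infty$ and $A\in(0,\infty)$;
\item[R3:] $\max_j\bm x_j'(\bm X'\bm X)^{-1}\bm x_j=O(m^{-1})$.
\end{itemize}
Their theorem also assumes that $\bm\phi$ is an interior point, that $u_i$ has a moment of order greater than eight (R4), and that the distribution function of the pivot is smooth (R5). We do not need to assume these.

\citet{chl} take $\hat A$ to be consistent, and they work with the Prasad--Rao and Fay--Herriot estimators. Our proof uses only the following properties of $\hat A$, for $a\in J$:
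\begin{itemize}
\item[V1:] $\hat A>0$, and $\hat A(-\bm Y)=\hat A(\bm Y)=\hat A(\bm Y+\bm X\bm b)$ for all $\bm b\in\mathbb R^p$;
\item[V2:] $\|\delta_a\|_4\le Cm^{-1/2}$ and $|\E\delta_a|\le Cm^{-1}$;
\item[V3:] $\|\delta_a-\delta_A\|_2\le C\varepsilon_am^{-1/2}$ and $|\E(\delta_a-\delta_A)|\le C\varepsilon_am^{-1}$.
\end{itemize}
Positivity is needed to define $\hat H_i$, and the rest of V1 is the usual condition for unbiasedness of the EBLUP. Condition V2 gives the usual orders of the error and the bias, and V3 says that they vary regularly with the variance. We verify V1--V3 for both estimators in Section~\ref{sec:4}, so for them these are not additional assumptions.

\section{Single parametric bootstrap}\label{sec:3}

Given estimates $\hat{\bm\beta}$, $\hat A$ and $\hat{\bm\phi}\in\Theta_{\bm\phi}$, the interval is obtained as follows.
\begin{itemize}
\item[1.] Generate $(\theta_j^*,y_j^*)$, $j=1,\ldots,m$, from \eqref{model} with parameters $(\hat{\bm\beta},\hat A,\hat{\bm\phi})$.
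\item[2.] Compute $\hat\theta_i^*$ and $\hat g_{1i}^*$ from $\bm Y^*$, and put $\hat H_i^*=(\theta_i^*-\hat\theta_i^*)/\sqrt{\hat g_{1i}^*}$.
\item[3.] Let $\hat q_\gamma$ be the $\gamma$-quantile of $\hat H_i^*$ given $\bm Y$, and report
\[
\hat I_i^s=\left(\hat\theta_i+\hat q_{\alpha/2}\sqrt{\hat g_{1i}},\ \hat\theta_i+\hat q_{1-\alpha/2}\sqrt{\hat g_{1i}}\right).
\]
\end{itemize}

\begin{theorem}\label{thm}
Assume R1--R3. Let $\hat A$ be the Prasad--Rao, Fay--Herriot or residual maximum likelihood (REML) estimator, as defined in Section~\ref{sec:4}, or any other estimator satisfying V1--V3. If $H_i(\bm\beta,A)$ is a pivot, then for every fixed $\gamma\in(0,1)$,
\begin{equation}\label{onesided}
\Prob(\hat H_i\le\hat q_\gamma)=\gamma+O(m^{-3/2}).
\end{equation}
In particular, for every fixed $\alpha\in(0,1)$,
\[
\Prob(\theta_i\in\hat I_i^s)=1-\alpha+O(m^{-3/2}).
\]
\end{theorem}

\noindent Appendix~A contains the proof. It begins by identifying the models in which a pivot exists.

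\begin{Proposition}\label{prop:pivot}
Under \eqref{model}, $H_i(\bm\beta,A)$ is a pivot if and only if $\mathcal G(0,A,\bm\phi)=\mathcal N(0,A)$ for all $A$ and $\bm\phi$.
\end{Proposition}

\noindent This completes Remark~2 of \citet{chl}, where a fourth moment calculation rules out a pivot for families with a constant nonzero excess kurtosis. It does not conflict with the $t$ pivot in their Remark~1. There one random precision is shared by all the $u_j$ and $e_j$, so the sampling errors are neither normal nor independent and the example lies outside \eqref{model}.

\begin{remark}\rm
Suppose that, for fixed $\bm\phi$, the law of $U=u_i/\sqrt A$ is free of $A$, as in the $t$, logistic and shifted exponential families. Then no new pivot appears if the $e_j/\sqrt{D_j}$ are allowed any common known law with mean zero and variance one. Indeed, letting $A\to0$ and $A\to\infty$ in \eqref{decomp} below shows that $U$ and $-e_i/\sqrt{D_i}$ both have the law of the pivot. Taking $A=D_i$ shows that this law is preserved by adding two independent copies and dividing by $\sqrt2$. By iteration and the central limit theorem, it is normal.
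\end{remark}

\section{Estimation of the model variance}\label{sec:4}

Let $n=m-p$. Choose an $m\times n$ matrix $\bm K$ with orthonormal columns such that $\bm K'\bm X=\bm 0$ and $\bm K'\diag(D_j)\bm K=\diag(\lambda_1,\ldots,\lambda_n)$. Each $\lambda_j$ lies between $\min_lD_l$ and $\max_lD_l$. Put $\bm W=\bm K'\bm Y$, and recall the identity
\[
\bm P_s:=\bm\Sigma_s^{-1}-\bm\Sigma_s^{-1}\bm X(\bm X'\bm\Sigma_s^{-1}\bm X)^{-1}\bm X'\bm\Sigma_s^{-1}
=\bm K(\bm K'\bm\Sigma_s\bm K)^{-1}\bm K'.
\]
(Multiplied on the left and right by $\bm\Sigma_s^{1/2}$, both expressions give the orthogonal projection onto the columns of $\bm\Sigma_s^{1/2}\bm K$.) The estimator of \citet{pr} solves $|\bm W|^2=\tr(\bm K'\bm\Sigma_s\bm K)$, that of \citet{fay} solves $\bm Y'\bm P_s\bm Y=n$, and the REML estimator solves $\bm Y'\bm P_s^2\bm Y=\tr\,\bm P_s$. These are the cases $k=0,1,2$ of
\begin{equation}\label{ee}
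\sum_{j=1}^n\frac{W_j^2-\lambda_j-s}{(s+\lambda_j)^k}=0.
\end{equation}
We take $\hat A$ to be a positive root, selected by any measurable rule based on $W_1^2,\ldots,W_n^2$. If there is no positive root, $\hat A$ is a fixed positive number, such as the value $0.01$ used by \citet{chl}.

\begin{Proposition}\label{prop:est}
Under R1 and R2, each of these three estimators satisfies V1--V3.
\end{Proposition}

\noindent The orders of bias and variance of these estimators are well known; see \citet{drs} and, for general estimating equations, \citet{kub}. Appendix~B gives a direct proof that also yields V3.

The next result shows that consistency of $\hat A$ is not enough for Theorem~\ref{thm}, even when the bias and the mean squared error are $O(m^{-1})$.

\begin{Proposition}\label{prop:counter}
Let the random effects be normal, with $\bm x_j=1$ and $D_j=1$ for all $j$, and let $A=1$. Modify the Prasad--Rao estimator $\hat A_{\rm PR}$ to
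\[
\hat A=\hat A_{\rm PR}+m^{-1}\,\mathbf 1\{|\hat A_{\rm PR}-1|\le m^{-1/2}\}.
\]
Then $\hat A$ satisfies V1, V2 and the first bound in V3, but for every $\alpha\in(0,1)$ there is $c_\alpha>0$ such that
\[
\Prob(\theta_i\in\hat I_i^s)=1-\alpha+c_\alpha m^{-1}+o(m^{-1}).
\]
\end{Proposition}

\noindent This example has a pivot and meets all of R1--R5, so any proof of the theorem must use some further regularity of $\hat A$. The proposition is proved in Appendix~C and is not used in the proof of Theorem~\ref{thm}.

\section{Discussion}\label{sec:5}

The proof explains the rate as a product of two factors. When a pivot exists, a change in the model variance moves the quantiles of $\hat H_i$ by only $O(m^{-1})$ times that change, up to an error of $O(m^{-3/2})$. The bootstrap changes the variance by an amount of order $m^{-1/2}$.

Proposition~\ref{prop:pivot} also shows that, within \eqref{model}, every non-normal linking distribution falls under the non-pivotal case. This adds to the interest of the double bootstrap that \citet{chl} propose for that case. We have not treated their results on it.

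\appendix
\section*{Appendix A. Proofs of Proposition \ref{prop:pivot} and Theorem \ref{thm}}

\noindent\textbf{Proof of Proposition \ref{prop:pivot}.}
Since $\theta_i-\tilde\theta_i=B_iu_i-(1-B_i)e_i$ and $g_{1i}=AB_i=D_i(1-B_i)$,
\begin{equation}\label{decomp}
H_i(\bm\beta,A)=\sqrt{B_i}\,\frac{u_i}{\sqrt A}-\sqrt{1-B_i}\,\frac{e_i}{\sqrt{D_i}}.
\end{equation}
As $A\to\infty$, the first term has mean zero and variance $B_i\to0$, so $H_i(\bm\beta,A)$ converges in law to $\mathcal N(0,1)$. A pivot is therefore $\mathcal N(0,1)$ at every parameter value. By independence, the first term then has characteristic function $e^{-t^2/2}/e^{-(1-B_i)t^2/2}=e^{-B_it^2/2}$, so $u_i\sim\mathcal N(0,A)$. The converse is immediate from \eqref{decomp}. \eop

\medskip
\noindent\textbf{Proof of Theorem \ref{thm}.}
By Proposition~\ref{prop:est}, it suffices to work under V1--V3.

\medskip
\noindent\emph{Step 1: conditioning on the data.}
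By Proposition~\ref{prop:pivot}, the true model and the bootstrap model are both normal. By V1, the law of $(\hat H_i,\hat A)$ is free of $\bm\beta$. So we take $\bm\beta=\bm 0$ and represent the data under variance $a$ by $\bm Y_a$. Given these data, $\theta_i$ is $\mathcal N(\{1-B(a)\}y_i,\sigma(a)^2)$. Hence
\begin{equation}\label{cond}
\Prob(\hat H_i\le t\mid\bm Y_a)=\Phi\bigl\{t+r(a,\hat A(\bm Y_a)-a)\bigr\},
\end{equation}
where, with $s=a+d$ and $\bm\ell(a,s)'=\bm x_i'(\bm X'\bm\Sigma_s^{-1}\bm X)^{-1}\bm X'\bm\Sigma_s^{-1}\bm\Sigma_a^{1/2}$,
\begin{equation}\label{r}
r(a,d)=t\left\{\frac{\sigma(s)}{\sigma(a)}-1\right\}
+\frac{\{B(a)-B(s)\}\sqrt{a+D_i}\,Z_i+B(s)\,\bm\ell(a,s)'\bm Z}{\sigma(a)}.
\end{equation}
Let $F_a$ be the distribution function of $\hat H_i$ under variance $a$. It is a mixture of nondegenerate normal distribution functions, so it is continuous and strictly increasing. Writing $q(a)=F_a^{-1}(\gamma)$, we have $\hat q_\gamma=q(\hat A)$.

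For $a\in J$, put $R_a=r(a,\delta_a)$. By V2 and Markov's inequality, clipping occurs with probability $O(m^{-2})$, so
\begin{equation}\label{F}
F_a(t)=\E\Phi(t+R_a)+O(m^{-2}).
\end{equation}

\noindent\emph{Step 2: comparing two variances.}
Let $z=\Phi^{-1}(\gamma)$. We claim that
\begin{equation}\label{key}
|F_a(t)-F_A(t)|\le C\varepsilon_a/m\qquad(a\in J,\ |t-z|\le1).
\end{equation}

A change of basis for the covariates leaves $\bm\ell$ unchanged, so we may assume $\bm X'\bm X=\bm I_p$. Then $|\bm x_i|\le Cm^{-1/2}$ by R3, and the eigenvalues of $\bm X'\bm\Sigma_s^{-1}\bm X$ lie between the extreme eigenvalues of $\bm\Sigma_s^{-1}$. By R2 and the product rule, $\bm\ell$ and its first and second derivatives have norm at most $Cm^{-1/2}$ on the rectangle $a\in J$, $|d|\le\kappa$. On this rectangle, therefore,
\[
|\partial_dr|+|\partial_a\partial_dr|\le C\zeta,\qquad \zeta=1+|Z_i|+m^{-1/2}|\bm Z|,
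\]
and each moment of $\zeta$ is bounded. From $R_a=r(a,0)+\int_0^{\delta_a}\partial_dr(a,x)\,dx$ we get
\begin{align*}
|R_a|&\le|r(a,0)|+C\zeta|\delta_a|,\\
|R_a-R_A|&\le|r(a,0)-r(A,0)|+C\zeta\bigl(|\delta_a-\delta_A|+|a-A|\,|\delta_A|\bigr).
\end{align*}
The variables $r(a,0)=B(a)\bm\ell(a,a)'\bm Z/\sigma(a)$ and $r(a,0)-r(A,0)$ are centered normal, with standard deviations at most $Cm^{-1/2}$ and $C|a-A|m^{-1/2}$. So V2, V3 and H\"older's inequality give
\begin{equation}\label{norms}
\|R_a\|_3\le Cm^{-1/2},\qquad\|R_a-R_A\|_{3/2}\le C\varepsilon_am^{-1/2}.
\end{equation}
Since $|\varphi'|\le1$,
\[
|\Phi(t+x)-\Phi(t+y)-\varphi(t)(x-y)|\le|x-y|(|x|+|y|).
\]
Take $x=R_a$ and $y=R_A$. By \eqref{F}, \eqref{norms} and H\"older's inequality,
\begin{equation}\label{lin}
F_a(t)-F_A(t)=\varphi(t)\,\E(R_a-R_A)+O(\varepsilon_a/m).
\end{equation}

It remains to bound the mean. By V1, $\delta_a$ is an even function of $\bm Z$. At $d=\delta_a$, the second term of \eqref{r} is thus odd in $\bm Z$ and has mean zero. For the first term, write
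\[
\sigma(a+d)/\sigma(a)-1=c(a)d+\omega(a,d)d^2,\qquad c=\sigma'/\sigma,
\]
where $c$ and $\omega$ are bounded and Lipschitz on the rectangle. By V2, $\{c(a)-c(A)\}\E\delta_a=O(\varepsilon_a/m)$. Also,
\[
|\omega(a,\delta_a)\delta_a^2-\omega(A,\delta_A)\delta_A^2|
\le C|\delta_a-\delta_A|(|\delta_a|+|\delta_A|)+C|a-A|\delta_A^2,
\]
which has mean $O(\varepsilon_a/m)$ by the Cauchy--Schwarz inequality. Thus \eqref{lin} becomes
\begin{equation}\label{bias}
F_a(t)-F_A(t)=t\varphi(t)c(A)\,\E(\delta_a-\delta_A)+O(\varepsilon_a/m).
\end{equation}
The second bound in V3, which has not been used until now, gives \eqref{key}.

\medskip
\noindent\emph{Step 3: coverage.}
Under the true variance, the conditional density of $\hat H_i$ given $\bm Y$ is
\[
f(t\mid\bm Y)=S\varphi(St+L),\qquad S=\sigma(\hat A)/\sigma(A),\quad L=(\hat\theta_i-\tilde\theta_i)/\sigma(A).
\]
It is bounded by $C$, because $\sigma\le\sqrt{D_i}$. In probability, $S\to1$ by V2, and $L\to0$ by the argument for \eqref{norms} with $t=0$. By bounded convergence, $F_A\to\Phi$ and $F_A'\to\varphi$ uniformly on compact sets. Hence $q(A)\to z$, and $F_A'\ge c_0>0$ on $[z-1,z+1]$ for large $m$. With $C$ from \eqref{key} and $x=C\varepsilon_a/(c_0m)$, it follows that $F_a\{q(A)-x\}\le\gamma\le F_a\{q(A)+x\}$. Therefore
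\begin{equation}\label{quant}
|q(a)-q(A)|\le C\varepsilon_a/m\qquad(a\in J).
\end{equation}
Now $\Prob\{\hat H_i\le q(A)\}=\gamma$ exactly, and $q(\hat A)$ is a function of $\bm Y$. Conditioning on $\bm Y$ and using the bound on $f$, we obtain
\begin{align*}
\bigl|\Prob\{\hat H_i\le q(\hat A)\}-\gamma\bigr|
&\le C\,\E\bigl[|q(\hat A)-q(A)|\,\mathbf 1\{\hat A\in J\}\bigr]+\Prob(\hat A\notin J)\\
&\le Cm^{-1}\bigl(\E|\delta_A|+m^{-1/2}\bigr)+Cm^{-2}=O(m^{-3/2}).
\end{align*}
This is \eqref{onesided}. Since $\hat H_i$ has a conditional density, subtracting the cases $\gamma=1-\alpha/2$ and $\gamma=\alpha/2$ gives the coverage of $\hat I_i^s$. \eop

\section*{Appendix B. Proof of Proposition \ref{prop:est}}

Condition V1 holds because $\hat A$ is a positive function of the $W_j^2$. For the data $\bm Y_a$, the $W_j$ are independent $\mathcal N(0,a+\lambda_j)$ variables. Put $\xi_j=W_j^2-a-\lambda_j$. Equation \eqref{ee} reads
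\[
s-a=M_a(s),\qquad M_a(s)=\sum_jw_j(s)\xi_j,\qquad
w_j(s)=\frac{(s+\lambda_j)^{-k}}{\sum_l(s+\lambda_l)^{-k}}.
\]
With $v=1/(1+s)$, we have $(s+\lambda_j)/(1+s)=1+(\lambda_j-1)v$, which lies between $1$ and $\lambda_j$. So $nw_j$ is a function of $v\in[0,1]$ that is uniformly bounded together with its first three derivatives. Hence, for $s\ge0$, we have $w_j(s)\le C/m$ and $|w_j^{(l)}(s)|\le Cm^{-1}(1+s)^{-2}$ for $l=1,2,3$. Define
\[
\eta=\max_{l=0,1,2}\ \sup_{s\ge0}|M_a^{(l)}(s)|.
\]
Since the $\xi_j$ are independent and centered with bounded fourth moments, $\|\sum_jc_j\xi_j\|_4\le C(\sum_jc_j^2)^{1/2}$ for any constants $c_j$. The bound $\sup|f|\le|f(0)|+\int_0^\infty|f'|$ and Minkowski's inequality now give $\|\eta\|_4\le Cm^{-1/2}$.

If $\eta\le\min(\kappa,1/2)$, then $s-a-M_a(s)$ is strictly increasing on $[0,\infty)$ and vanishes in $[a-\kappa,a+\kappa]$. In that case $\delta_a=M_a(a+\delta_a)$, and Taylor's theorem gives in turn
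\begin{equation}\label{three}
|\delta_a|\le C\eta,\qquad|\delta_a-M_a(a)|\le C\eta^2,\qquad
|\delta_a-M_a(a)-M_a'(a)M_a(a)|\le C\eta^3.
\end{equation}
If $\eta>\min(\kappa,1/2)$, the same bounds hold with a larger $C$, since $|\delta_a|\le\kappa$.

The first bound in \eqref{three} gives $\|\delta_a\|_4\le Cm^{-1/2}$. The third gives
\[
\E\delta_a=2\sum_jw_j(a)w_j'(a)(a+\lambda_j)^2+O(m^{-3/2}).
\]
The sum and its derivative in $a$ are $O(m^{-1})$, which proves the bounds on the means in V2 and V3. The second gives $\|\delta_a-M_a(a)\|_2\le C/m$. Finally,
\[
M_a(a)=\bm Z'\bm Q_a\bm Z-\tr\,\bm Q_a,\qquad
\bm Q_a=\bm\Sigma_a^{1/2}\bm K\,\diag\{w_j(a)\}\,\bm K'\bm\Sigma_a^{1/2},
\]
and $\bm Q_a-\bm Q_A$ has operator norm at most $C|a-A|/m$. Thus
\[
\|M_a(a)-M_A(A)\|_2^2=2\,\tr\{(\bm Q_a-\bm Q_A)^2\}\le C|a-A|^2/m,
\]
and the first bound in V3 follows. \eop

\section*{Appendix C. Proof of Proposition \ref{prop:counter}}

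The modification preserves V1 and changes $\delta_a$ by at most $1/m$. So V2 and the first bound in V3 follow from Proposition~\ref{prop:est}, and \eqref{bias} remains valid. Put $\pi_m(a)=\Prob\{|\hat A_{\rm PR}(\bm Y_a)-1|\le m^{-1/2}\}$. Since clipping has probability $O(m^{-2})$ and $\hat A_{\rm PR}$ satisfies V3,
\[
\E(\delta_a-\delta_1)=\{\pi_m(a)-\pi_m(1)\}/m+O(\varepsilon_a/m).
\]
By \eqref{bias}, $F_a-F_1=O(m^{-1})$ on $[z-1,z+1]$, and the argument for \eqref{quant} gives $q(a)-q(1)=O(m^{-1})$ on $J$. Now take $t=q(a)$ in \eqref{bias}. The left side equals
\[
F_1\{q(1)\}-F_1\{q(a)\}=-\{\varphi(z)+o(1)\}\{q(a)-q(1)\},
\]
and $c(1)=1/4$. Hence, uniformly on $J$,
\[
m\{q(a)-q(1)\}=\tfrac14z\{\pi_m(1)-\pi_m(a)\}+O(\varepsilon_a)+o(1).
\]
As in Step~3, $f(\cdot\mid\bm Y)$ is bounded and tends to $\varphi$ in probability, uniformly on compact sets. Integrating it from $q(1)$ to $q(\hat A)$ and taking expectations yields
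\begin{equation}\label{err}
m\bigl[\Prob\{\hat H_i\le q(\hat A)\}-\gamma\bigr]
=\tfrac14z\varphi(z)\{\pi_m(1)-\E\pi_m(\hat A)\}+o(1).
\end{equation}

In this design, $\hat A_{\rm PR}(\bm Y_a)=(a+1)\chi^2/n-1$ whenever the right side is positive, where $\chi^2=|\bm K'\bm Z|^2$ is chi-squared with $n$ degrees of freedom. Let $N$ be standard normal. By the central limit theorem, $\pi_m(1+xm^{-1/2})\to\Prob(|x+\sqrt8N|\le1)$ locally uniformly in $x$, and $\sqrt m(\hat A-1)$ converges in law to $\mathcal N(0,8)$. Therefore
\[
\pi_m(1)-\E\pi_m(\hat A)\to\Delta:=\Prob(\sqrt8|N|\le1)-\Prob(4|N|\le1)>0.
\]
Since $z\varphi(z)$ is odd, subtracting the cases $\gamma=1-\alpha/2$ and $\gamma=\alpha/2$ of \eqref{err} proves the claim with $c_\alpha=\frac12z_{\alpha/2}\varphi(z_{\alpha/2})\Delta$, where $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$. \eop

\end{document}
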